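# Exact Determinization and Test Strategy Synthesis for Timed Automata within a Time Budget

Claude

*Autonomous unpublished manuscript*

**Abstract.** Off-line test generation from a non-deterministic timed automaton must produce a deterministic one, either to follow the specification and give verdicts, or to steer it towards a test purpose. The existence of such an automaton is undecidable in both cases, so existing methods fix its number of clocks and give up completeness. This article shows that bounding the *duration* of the test makes both problems decidable, with no bound on clocks, locations or events, and for all timed automata with internal actions and invariants. Exact determinizability within a time budget is 2EXPSPACE-complete, and a deterministic automaton can be built with at most two clocks more than the optimum. The existence of a timed-automaton controller that avoids the behaviors of a given automaton, under partial observation, is TOWER-complete. The second result has a sharp limit: if the given automaton describes the desired behaviors instead, synthesis is undecidable within three time units.

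## Introduction

In off-line conformance testing, test cases are computed from a specification before they are run. For real-time systems the specification is usually a timed automaton [1], often non-deterministic and with internal actions. A test case has to be deterministic. Bertrand, Jéron, Stainer and Krichen [4] gave a general method for producing such test cases, and their work meets two obstacles.

- *Verdicts.* Their test cases are guaranteed to be strict and precise when the specification is determinized exactly. Determinizability is undecidable, even for a fixed number of clocks [18, 29]. They therefore fix resources and play a game that yields an approximation [5]. Losing the game does not tell whether a better strategy, or more clocks, would have sufficed.
- *Control.* A test case should drive the system to the test purpose, although it sees only inputs, outputs and delays. This is timed control under partial observation, which is undecidable unless the resources of the controller are fixed [8]. Related games remain undecidable for one-clock objectives [21].

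The number of clocks of a tester is not a natural parameter of a test campaign, whereas the time allowed for a test is. Ouaknine, Rabinovich and Worrell [24] showed that language inclusion becomes decidable over bounded time. That result lets one check a candidate tester, but does not say when to stop looking for one. A time bound does not make automata determinizable either: arbitrarily many events fit in one time unit, and a tester may have to remember all their dates.

### Contribution

Fix a horizon $T$. Constants are integers, as in [4], and all numbers are written in binary. We prove three theorems.

**Theorem A.** *Deciding whether a timed automaton is equivalent within $T$ to a deterministic one is 2EXPSPACE-complete. When it is, such an automaton can be computed with at most two clocks more than the minimum.*

**Theorem B.** *Given a timed automaton describing undesired plays, it is decidable whether some timed-automaton controller, with any number of clocks, avoids them within $T$. A controller can be computed when one exists. The problem is TOWER-complete.*

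**Theorem C.** *If the given automaton describes the desired plays, the existence of a controller is undecidable, already for $T=3$.*

Theorem B is the main result. Its controllers answer events and also act on their own timeouts. It decides, in particular, whether a test purpose can be enforced on a non-deterministic, partially observable specification within the budget. The difficulty is that a controller must choose on-line, from unboundedly many dates, a bounded number to remember, while its own actions change which dates will matter. We describe the controller's knowledge by a word with one letter per remembered date, and show that the winning words form a computable regular language at each integer time.

Theorem C shows that Theorem B does not follow from the decidability of time-bounded verification, since checking a given controller is decidable in both settings. To our knowledge all three results are new.

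### Outline

Section 1 presents the model and reads one time unit with a finite automaton. Section 2 defines controllers and test strategies. Sections 3, 4 and 5 prove Theorems A, B and C. Section 6 discusses related work and the origin of the techniques.

## 1. A model of timed automata with a time budget

### 1.1. Timed automata

A *timed automaton* (TA) $\mathcal A$ over $\Sigma$ has finitely many locations, an initial location, a set $F$ of final locations, a finite set $X$ of clocks and a maximal constant $M$. An edge carries a letter of $\Sigma$ or the internal action $\tau$, a guard, and a set of clocks to reset. Guards are conjunctions of constraints $x\sim c$ with $c\in\{0,\dots,M\}$. Locations carry invariants, which are conjunctions of upper bounds. Runs are defined as usual [1, 4].

A *timed word* is a finite sequence $(a_1,t_1)\cdots(a_n,t_n)$ with $0\le t_1\le\dots\le t_n$. For an integer $T\ge1$, let $W_T$ be the set of timed words whose dates are less than $T$. *Unit $j$* is the interval $[j,j+1)$.

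**Definition 1.1.** $L_T(\mathcal A)$ is the set of $w\in W_T$ for which $\mathcal A$ has a run of duration exactly $T$ that takes all its edges before time $T$, spells $w$ on its observable edges, and ends in $F$.

A TA is *deterministic* (a DTA) if it has no internal action, no invariant, and exactly one enabled edge for every state and letter. We call $\mathcal A$ *determinizable within $T$* if $L_T(\mathcal A)=L_T(\mathcal D)$ for some DTA $\mathcal D$.

Without invariants and internal actions, $L_T$ is the usual language restricted to $W_T$. In general, the usual language is obtained by letting the last letter lead to a final sink. The traces of [4], which end with a delay, are obtained in the same way with an end marker.

### 1.2. Phases and symmetries

The *phase* $\langle t\rangle$ of a date $t$ is its fractional part. Let $\mathbb G$ be the group of increasing bijections of $[0,1)$. It acts on dates by $\pi(t)=\lfloor t\rfloor+\pi\langle t\rangle$, and hence on timed words.

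This action preserves every comparison of a difference of dates with an integer. View a state as a location together with the dates of the last resets. Then $\mathbb G$ maps runs to runs, and $L_T(\mathcal A)$ is $\mathbb G$-invariant.

For a finite set $S$ of phases containing $0$, let $\mathbb G_S$ be the subgroup fixing $S$ pointwise. The *gaps* of $S$ are the maximal intervals of $[0,1)\setminus S$. Two tuples of phases lie in the same $\mathbb G_S$-orbit exactly when their components are ordered in the same way, among themselves and with respect to $S$.

### 1.3. Reading one time unit

Consider a state $(\ell,v)$ at an integer time, before any edge is taken at that instant. Its *configuration* is the pair $(q,f)$, where

- the control part $q$ consists of $\ell$ and the numbers $\min(\lceil v(x)\rceil,M+1)$;
- $f(x)=\langle -v(x)\rangle$ is the phase of the last reset of $x$.

States with the same configuration differ only on clocks larger than $M$, so they behave alike.

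A *slice* is a word $u\in W_1$. We write $(q,f)\xrightarrow{u}(q',f')$ if a run of duration $1$, with all its edges before time $1$, spells $u$ and links these configurations. The set of successors of a set $Z$ is $\mathrm{Post}_u(Z)$.

Choose phases $0=s_0<\dots<s_m$ that include all phases of $f$, $u$ and $f'$. The corresponding *sweep* is the string
$$(\mathit{In}_0,\mathit{Out}_0)\,z_0\ \cdots\ (\mathit{In}_m,\mathit{Out}_m)\,z_m ,$$
where $\mathit{In}_i=f^{-1}(s_i)$, $\mathit{Out}_i=f'^{-1}(s_i)$, and $z_i\in\Sigma^*$ lists the letters of $u$ at date $s_i$.

**Lemma 1.2.** *For all $q,q'$ one can build a non-deterministic finite automaton (NFA) with $2^{\mathrm{poly}(|\mathcal A|)}$ states that accepts a sweep of $(f,u,f')$ if and only if $(q,f)\xrightarrow{u}(q',f')$.*

*Proof.* At date $s$ of the unit, a clock not yet reset has value $\lceil v(x)\rceil-f(x)+s$. Its comparisons with $0,\dots,M$ depend only on $q$ and on whether the instant $f(x)$ is past, present or future. A clock reset during the unit has value $0$ at that instant and lies in $(0,1)$ until the unit ends.

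The NFA stores the location and this information, and simulates edges instant by instant. It uses $\varepsilon$-moves for internal actions, including those at unlisted instants. It checks invariants at instants, between them, and at time $1$.

It also checks that $x\in\mathit{Out}_i$ exactly when $s_i$ is the last reset of $x$, or $x$ is never reset and $x\in\mathit{In}_i$. Finally it checks that the control part at time $1$ is $q'$. ∎

A *fold* of $w\in W_T$ is defined likewise from phases $0=s_0<\dots<s_m$ that include those of $w$. It has one *column* $\#\,z_{i,0}|z_{i,1}|\cdots|z_{i,T-1}$ for each $s_i$, where $z_{i,j}$ lists the letters at date $j+s_i$. Empty columns are allowed. Folding is the basic idea of [24].

**Corollary 1.3.** *The folds of the words of $L_T(\mathcal A)$ are accepted by an NFA with $2^{\mathrm{poly}(|\mathcal A|)\cdot T}$ states. In particular, equivalence within $T$ is decidable.*

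*Proof.* Guess control parts $q_0,\dots,q_T$, with $q_0$ initial and $q_T$ final, and run $T$ automata from Lemma 1.2 in parallel. At each column guess $Y_0,\dots,Y_T\subseteq X$ and give $(Y_j,Y_{j+1})z_{i,j}$ to the $j$-th automaton. Take $Y_0=X$ in the first column and $Y_0=\emptyset$ elsewhere. Additional empty columns may be inserted by $\varepsilon$-moves. ∎

## 2. Controllers and test strategies

### 2.1. Controllers

Let $\Sigma$ be a non-empty alphabet of *events*, produced by the environment, and $\Gamma$ a disjoint alphabet of *commands*.

**Definition 2.1.** A *controller* $\mathcal C$ is a DTA over $\Sigma\cup\{\theta\}$, one of whose clocks is never reset, and each of whose edges carries a reply in $\Gamma\cup\{\varepsilon\}$.

On $w\in W_T$, it takes one edge for each event. It also takes one *timeout* edge, labeled $\theta$, at each instant before $T$ at which it arrives with some clock at an integer value. The timeout precedes the events of that instant. The *play* $\mathcal C(w)$ is the timed word over $\Sigma\cup\Gamma$ obtained by inserting the replies into $w$ as they are produced.

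A controller with $k$ clocks has at most $k$ timeouts per unit, so plays are finite. It *avoids* a TA $\mathcal B$ over $\Sigma\cup\Gamma$ within $T$ if $\mathcal C(w)\notin L_T(\mathcal B)$ for all $w\in W_T$. Theorem B concerns the existence of such a controller. The locations, clocks and internal actions of $\mathcal B$ are invisible to it.

### 2.2. Resources as sets of phases

It is convenient to store phases instead of clock values.

A *phase machine* of capacity $k$ has a memory $(p,S)$, where $p$ ranges over a finite set and $S$ is a set of at most $k$ phases containing $0$. It is woken by events, and by a timeout on arrival at each instant whose phase is in $S$.

When woken at date $t$, it sees the letter, $\lfloor t\rfloor$, and the position of $\langle t\rangle$ relative to $S$. From these and $p$ it determines a reply, a new $p$, and a new set $S'\subseteq S\cup\{\langle t\rangle\}$ containing $0$, whose elements it specifies by their ranks. Its behavior therefore commutes with $\mathbb G$.

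**Lemma 2.2.** *Within $T$, controllers with $k$ clocks and phase machines of capacity $k$ produce the same maps from words to plays. Likewise, a phase machine without timeouts and replies, accepting according to $p$, is simulated by a DTA with $k$ clocks.*

*Proof.* Given a controller, let $S$ be the set of phases of its last resets. Store in $p$ the location and, for each clock, the rank of its phase and the integer part of its reset date. This determines all guards and timeouts.

Conversely, represent each phase of $S$ by a clock reset at a date $r$ with that phase, and store $\lfloor r\rfloor$ in the location. The clock that is never reset represents $0$ and gives $\lfloor t\rfloor$. Comparing $t-r$ with $\lfloor t\rfloor-\lfloor r\rfloor$ compares $\langle t\rangle$ with $\langle r\rangle$. Timeouts caused only by unused clocks are recognized by the same tests and ignored. ∎

### 2.3. Test strategies

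Let $\mathcal P$ be a TA with inputs $\Sigma_?$, outputs $\Sigma_!$ and a set $\mathit{Acc}$ of trap locations. The intended example is the product of a specification and a test purpose, as in [4].

A controller with events $\Sigma_!$ and commands $\Sigma_?$ is a *covering strategy* within $T$ if, for every play:

1. whenever it sends an input, that input is enabled in every state that $\mathcal P$ may be in;
2. every run of $\mathcal P$ of duration $T$ on the play ends in $\mathit{Acc}$.

Such a tester reaches its purpose however the non-determinism of the specification is resolved.

**Corollary 2.3 (of Theorem B).** *The existence of a covering strategy within $T$ is decidable, and one can be computed when it exists.*

*Proof.* Obtain $\mathcal B$ from $\mathcal P$ by making the locations outside $\mathit{Acc}$ final and adding a final sink that reads every letter. Send each input to the sink whenever it is disabled; that condition is a finite union of guards. The covering strategies are exactly the controllers that avoid $\mathcal B$. ∎

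## 3. Exact determinization

### 3.1. Essential phases

Fix $L=L_T(\mathcal A)$. For $w\in W_T$, let $t_w$ be its last date, or $0$ if $w$ is empty. A *continuation* of $w$ is a timed word with dates in $[t_w,T)$. Let $\mathrm{Res}(w)$ be the set of continuations $z$ with $wz\in L$.

Let $P(w)$ consist of $0$ and the phases of $w$. The set $\mathrm{Res}(w)$ is $\mathbb G_{P(w)}$-invariant, but most phases of $w$ may be irrelevant to it.

**Definition 3.1.** A phase $c\notin\{0,\langle t_w\rangle\}$ is *essential* for $w$ if some continuation changes its membership in $\mathrm{Res}(w)$ when all its letters of phase $c$ are shifted together by an arbitrarily small amount, to the left or to the right. Let $S(w)$ consist of $0$, $\langle t_w\rangle$ and the essential phases.

By invariance, essential phases belong to $P(w)$, and the effect of a small shift depends only on its direction.

**Example 3.2.** Let $T=2$ and let $L$ consist of the words with two letters at distance exactly $1$. If $w$ has $n$ letters at distinct dates in $(0,1)$, the phases of the first $n-1$ are essential.

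In contrast, consider an internal loop that resets $x$ whenever $x=1$, and allows a single output when $x=0$. No phase is ever essential. This automaton has no deterministic equivalent over unbounded time (see [3]), but the next results give it one within every horizon.

**Lemma 3.3.** *$S(w)$ is the least finite set $S\supseteq\{0,\langle t_w\rangle\}$ such that $\mathrm{Res}(w)$ is $\mathbb G_S$-invariant.*

*Proof.* If $c\notin S$, a small shift at $c$ is realized by an element of $\mathbb G_S$. So every such $S$ contains the essential phases.

Conversely, take a continuation $z$ and $\pi\in\mathbb G_{S(w)}$. Transform $z$ into $\pi z$ by moving its phases continuously, one at a time. First move those that $\pi$ decreases, from left to right. Then move those that it increases, from right to left. No two phases meet, and each moving phase stays in a gap of $S(w)$.

Membership in $\mathrm{Res}(w)$ is locally constant during each move. Outside $P(w)$ this follows from invariance. At a point of $P(w)$ it holds because that point is not essential. Hence membership is constant. ∎

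**Proposition 3.4.** *Let $K$ be the supremum, over $w\in W_T$, of the number of essential phases. Every DTA for $L$ has at least $K$ clocks. If $K$ is finite, there is a DTA for $L$ with $K+2$ clocks.*

*Proof.* After $w$, the last resets of a DTA with $k$ clocks have at most $k$ phases. Symmetries that fix these phases and $\langle t_w\rangle$ preserve $\mathrm{Res}(w)$. Lemma 3.3 gives $K\le k$.

Suppose $K$ is finite. Put $w\approx w'$ if some $\pi\in\mathbb G$ maps $(t_w,\mathrm{Res}(w))$ to $(t_{w'},\mathrm{Res}(w'))$. Such a $\pi$ also maps $S(w)$ onto $S(w')$.

There are finitely many classes. Indeed, $\mathrm{Res}(w)$ is the union of the sets of continuations accepted from the states that $\mathcal A$ may occupy at time $t_w$ after $w$. Since it is $\mathbb G_{S(w)}$-invariant, closing this set of states under $\mathbb G_{S(w)}$ does not change the union. An orbit of states is given by a location, the integer parts of the reset dates, and the order of their phases among themselves and relative to $S(w)$. As $|S(w)|\le K+2$, there are finitely many possible sets of orbits and positions of $t_w$.

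Consider the machine whose memory after $w$ is $([w]_\approx,S(w))$. This memory determines $t_w$ and $\mathrm{Res}(w)$, because an increasing bijection that maps a finite set onto itself fixes it pointwise.

Let $w'=w\,(a,t)$. The set $\mathrm{Res}(w')$ consists of the $z$ such that $(a,t)z\in\mathrm{Res}(w)$. It is thus invariant under the symmetries fixing $S(w)\cup\{\langle t\rangle\}$, and Lemma 3.3 gives
$$S(w')\subseteq S(w)\cup\{\langle t\rangle\}.$$
This update commutes with $\mathbb G$. So $[w']_\approx$ and the ranks of the retained phases depend only on $[w]_\approx$, $a$, $\lfloor t\rfloor$ and the position of $\langle t\rangle$ in $S(w)$.

We have a phase machine of capacity $K+2$, which accepts when $\varepsilon\in\mathrm{Res}(w)$. Apply Lemma 2.2. ∎

### 3.2. Deciding whether $K$ is finite

Let $\mathcal D$ be the subset automaton of the NFA of Corollary 1.3. A state of $\mathcal D$ takes doubly exponential space.

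We build an NFA $\mathcal E$ that reads folds. Each of its accepting runs uses exactly one *special* transition, on a symbol $\#$. A column can be selected in this way exactly when its phase is essential.

While reading a fold of $w$, the automaton $\mathcal E$ guesses the position of $t_w$ and the letters and additional columns of a continuation $z$. It runs two copies of $\mathcal D$. One reads a fold of $wz$. The other reads the same fold, except that the letters of $z$ in the selected column are moved to a new adjacent column. It accepts if the copies disagree, and the selected column is neither the first nor that of $t_w$.

Within the selected column, all letters of $w$ precede those of $z$. A shift to the left exchanges these two parts, which $\mathcal E$ handles by guessing one intermediate state of $\mathcal D$ and verifying it afterwards. So its states also take doubly exponential space. We eliminate its $\varepsilon$-moves by reachability.

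**Lemma 3.5.** *$K$ is infinite if and only if $\mathcal E$ has a reachable state $p$, a co-reachable state $p'$ and a string $y$ with runs*
$$p\xrightarrow{y}p,\qquad p\xrightarrow{y}p',\qquad p'\xrightarrow{y}p',$$
*of which the middle one uses a special transition.*

*Proof.* Given this pattern, a string $x\,y^n x'$ has a selectable column in each copy of $y$.

Conversely, let $h$ map a string to the relation on states given by runs without special transitions. Take a fold with many selectable columns, and cut it just before each of them. Color a pair of cuts by the value of $h$ on the factor between them. Ramsey's theorem gives four cuts with a single color $e$. They delimit factors $y_1,y_2,y_3$ with $h(y_i)=e=e^2$.

Selecting the first column of $y_2$ gives an accepting run containing
$$p_0\xrightarrow{y_1}p_1\xrightarrow{y_2}p_2\xrightarrow{y_3}p_3 .$$
Since $(p_0,p_1)\in e^n$ for all $n$, some $p$ satisfies $(p_0,p),(p,p),(p,p_1)\in e$. Likewise some $p'$ satisfies $(p_2,p'),(p',p'),(p',p_3)\in e$. Take $y=y_1y_2y_3$. ∎

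The pattern is found by guessing $y$ letter by letter and storing a constant number of states of $\mathcal E$. This takes doubly exponential space.

If $K$ is finite, it is computable. For each $n$, running $n$ copies of $\mathcal E$ that select distinct columns decides whether $K\ge n$. A DTA with $K+2$ clocks is then found by enumeration, using Corollary 1.3. This proves the positive part of Theorem A.

Applied to traces with an end marker, this DTA tells after every observation before $T$ whether the specification allows it. A tester that fails at the first output or delay that is not allowed is therefore sound and strict up to $T$, in the sense of [4].

### Complexity

We prove 2EXPSPACE-hardness by combining the encoding technique of [24] with Finkel's reduction from universality [18].

The following corridor tiling problem is 2EXPSPACE-complete (see [17]). Given tiles, a first and a last tile, and $n$ in unary, is there a tiling of width $2^{2^n}$ and arbitrary height?

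Put $m=2^n$ and $T_0=m+1$. Call a word of $W_{T_0}$ *correct* if the following hold.

1. Its dates increase strictly. Unit $0$ is non-empty and carries tiles, some flagged as starting a row. Units $1,\dots,m$ carry bits.
2. All units have the same set of phases. Each phase is thus a cell with a tile and an $m$-bit address.
3. Addresses start at $0$, increase by one modulo $2^m$, and end at $2^m-1$. The flagged cells are those with address $0$.
4. The first and last tiles are as prescribed, and adjacent cells of a row match.
5. Cells of consecutive rows with equal addresses match.

A TA $\mathcal U$ of polynomial size accepts the incorrect words. Conditions 1 and 4 can be checked directly. For condition 2, a missing letter one unit later is detected with one clock. A missing letter one unit earlier is detected with two clocks, reset at consecutive letters or unit boundaries on either side of the missing date. For conditions 3 and 5, the automaton guesses at most two cells. It follows each with a clock that it resets whenever its value is $1$, and compares their bits as it reads them.

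Let $T=T_0+2$. Let $\mathcal A$ accept a word if $\mathcal U$ accepts its part before $T_0$, or if its remaining part has two letters at distance $1$. If there is no tiling, $L_T(\mathcal A)=W_T$, which is deterministic. Otherwise, extend a correct word by many letters in unit $T_0$. As in Example 3.2, $K$ is infinite. This completes the proof of Theorem A. ∎

## 4. Synthesis of test strategies

Fix the automaton $\mathcal B$ of undesired plays, with clock set $X$.

A *position* is a pair $(S,Z)$, where $S$ is a finite set of phases containing $0$ and $Z$ is a $\mathbb G_S$-invariant set of configurations of $\mathcal B$. Intuitively, the controller remembers $S$ and considers $Z$ possible.

The position is *winning at time $j$* if some phase machine, started at time $j$ with a memory $(p,S)$, never produces a play on $[j,T)$ that leads $\mathcal B$ from a configuration of $Z$ to a final location at time $T$. The machine is started just before its timeout at $j$.

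Since $S$ is unbounded, there are infinitely many positions, even up to symmetry. We first encode them as words. We then show how to pass from the winning words at time $j+1$ to those at time $j$.

### 4.1. Describing positions by words

A *layout* is a sequence $(Y_0;Y_1,\dots,Y_r)$ of pairwise disjoint subsets of $X$, all non-empty except possibly $Y_0$. There are finitely many layouts.

Let $S=\{s_0<\dots<s_m\}$ and let $(q,f)$ be a configuration. Its layout $o_i$ at $s_i$ has $Y_0=f^{-1}(s_i)$. The sets $Y_1,\dots,Y_r$ group, by increasing phase, the clocks in the gap that follows $s_i$. The $\mathbb G_S$-orbit of $(q,f)$ is determined by $q,o_0,\dots,o_m$.

**Definition 4.1.** A *scheme* consists of a finite alphabet $\Lambda$ and a regular language $\mathcal Z$. For $\kappa=\lambda_0\cdots\lambda_m\in\Lambda^+$ and $|S|=m+1$, it defines
$$Z(\kappa,S)=\{(q,f)\ :\ q\,(\lambda_0,o_0)\cdots(\lambda_m,o_m)\in\mathcal Z\}.$$

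Let $u$ be a slice over $\Sigma\cup\Gamma$. Its *transcript* over $(\kappa,S)$ lists in increasing order the instants that belong to $S$ or carry a letter of $u$. Each instant is written as a *header* followed by its letters. The header is $\lambda_i$ at $s_i$, and $\#$ elsewhere.

A *marking* selects some headers, including the first. It corresponds to a set $S'$ of phases to be remembered. It cuts the transcript into *pieces*, each starting at a marked header and ending just before the next one, or at the end.

**Lemma 4.2.** *From a scheme $(\Lambda,\mathcal Z)$ one can compute a scheme $(\Lambda',\mathcal Z')$ and a deterministic finite automaton assigning a letter of $\Lambda'$ to each piece, with the following property. If $\kappa'$ is the sequence of letters assigned to the pieces of a marked transcript, then*
$$Z'(\kappa',S')=\mathbb G_{S'}\cdot\mathrm{Post}_u(Z(\kappa,S)).$$

We call $\kappa'$ the *summary* of the marked transcript.

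*Proof.* An *annotation* of a transcript describes a phase map $f'$. It inserts empty instants for those phases of $f'$ that are not yet listed, and attaches to each header the set of clocks having that phase.

The set $\mathrm{Post}_u(Z(\kappa,S))$ is invariant under the symmetries fixing all instants of the transcript. Whether it contains $(q',f')$ therefore depends only on $q'$ and the annotated transcript.

This condition is recognized by an NFA $\mathcal N$, with a set of initial states for each $q'$. The automaton guesses $q$. At each header $\lambda_i$ it guesses a layout $o_i$, and passes $(\lambda_i,o_i)$ to an automaton for $\mathcal Z$. It places the first set of $o_i$ at that header. It places the other sets, in order, at later instants before the next header from $\Lambda$, inserting instants by $\varepsilon$-moves if it wishes. These sets are the sets $\mathit{In}$ of a sweep, and the annotation supplies the sets $\mathit{Out}$. The sweep is checked by Lemma 1.2.

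An annotation of a single piece determines a layout. Its first set is the one at the first header, and the others are the subsequent non-empty sets. Empty instants inserted after the last instant of a piece count as part of that piece.

Assign to a piece the set of triples $(p,o,p')$ such that $\mathcal N$ can go from $p$ to $p'$ on some annotation of the piece with layout $o$. Let $\Lambda'$ be the family of all sets of triples. For each triple, membership is a regular property of the piece. So a deterministic finite automaton computes the assigned letter.

Define $\mathcal Z'$ by an NFA that reads $q'$, moves to an initial state of $\mathcal N$ for $q'$, and then has transitions
$$p\xrightarrow{(\lambda',o)}p'\qquad\text{whenever }(p,o,p')\in\lambda' .$$
Its final states are those of $\mathcal N$.

Cutting and concatenating runs of $\mathcal N$ shows that it accepts $q'(\lambda'_0,o_0)\cdots(\lambda'_r,o_r)$ exactly when some configuration of $\mathrm{Post}_u(Z(\kappa,S))$ has control part $q'$ and layouts $o_0,\dots,o_r$ relative to $S'$. This is the required equality. ∎

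### 4.2. A game for one time unit

Fix a regular set $R$ of marked transcripts. For $\kappa\in\Lambda^+$, two players write a transcript. Environment has three kinds of moves:

1. write the next unused letter of $\kappa$, which represents a timeout;
2. write $\#a$ with $a\in\Sigma$, an event at a new instant;
3. write $a\in\Sigma$, an event at the current instant.

The first move must be of the first kind. After each move, Controller appends a reply in $\Gamma\cup\{\varepsilon\}$. A move together with its reply is a *step*. Environment may stop whenever all letters of $\kappa$ have been used.

We call $\kappa$ *bounded* if there are a number $n$ and a strategy of Controller such that every finished transcript has a marking in $R$ with at most $n$ marks. Replies are thus chosen on-line, but marks are chosen with hindsight. The next lemma removes the hindsight, at the price of keeping several candidate markings.

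**Lemma 4.3.** *The bounded words form a computable regular language. For each bounded $\kappa$ one can compute a number $n$ and a finite-memory strategy that also maintains a list of markings of the current string, such that:*

- *the list has bounded length, and each member has at most $n$ marks;*
- *at each step, each new member extends a member of the previous list;*
- *whenever Environment may stop, the memory designates a member that belongs to $R$.*

*Proof.* Let $\mathcal D$ be a deterministic finite automaton for $R$, with state set $Q$. View it as a weighted NFA reading unmarked steps. A step with a header gives two transitions from each state: one of weight $1$ that marks the header, and one of weight $0$ that does not. Other steps have weight $0$.

Following the method of [6, 14], consider an auxiliary game of infinite duration. Its vertices are pairs $(i,U)$, where $i$ counts the letters of $\kappa$ used so far and $U\subseteq Q$. Initially $U$ contains only the initial state.

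Environment makes a move. Controller chooses a reply and a set of transitions over the resulting step, all with sources in $U$. Their targets form the new $U$. Controller loses if either of the following happens:

- a vertex $(|\kappa|,U)$ is reached where $U$ has no accepting state;
- the chosen transitions contain an infinite path of infinite weight.

This is a finite game with an $\omega$-regular objective. By the Büchi–Landweber theorem [10], its winner is computable and has a computable finite-memory winning strategy.

*If $\kappa$ is bounded, Controller wins.* She replies according to a strategy with bound $n$. Let $\mu(p)$ be the least weight of a run on the current string that ends in $p$, and let $\mu'$ be the same function after the next step. She maintains $U=\{p:\mu(p)\le n\}$ by choosing the transitions from $p$ to $p'$ whose weight $c$ satisfies
$$\mu(p)+c=\mu'(p')\le n .$$
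Every path of chosen transitions has weight at most $n$. Whenever Environment may stop, $U$ contains an accepting state.

*If Controller wins, $\kappa$ is bounded.* Fix a winning strategy with $N$ memory states, including the vertex in the memory. Put $n=N|Q|$.

Suppose a path of chosen transitions has weight greater than $n$. Then the same memory state and the same state of $\mathcal D$ occur just before two of its transitions of weight $1$. Environment can repeat the intervening moves forever. This produces a path of infinite weight, a contradiction. So all paths have weight at most $n$.

Every state of $U$ ends a path from the initial state. Keep one such path for each state, choosing predecessors by a fixed rule. These paths are the required markings.

*Regularity.* For $1\le i\le|\kappa|$, let $V_i$ be the family of sets $U$ such that Controller wins from $(i,U)$. Every state of $U$ is reached by a chosen path. Hence the existence of a path of infinite weight does not depend on any finite prefix of the play.

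The family $V_{|\kappa|}$ is independent of $\kappa$, since only moves of kinds 2 and 3 remain. For $i<|\kappa|$, the family $V_i$ is computable from $\lambda_i$ and $V_{i+1}$. To compute it, solve the game that ends at the first move of kind 1, where Controller wins if the resulting set is in $V_{i+1}$. If no such move occurs, she wins if there is no path of infinite weight.

Finally, $\kappa$ is bounded exactly when Controller can answer the first move $\lambda_0$ so as to enter $V_1$. A finite automaton reading $\kappa$ from right to left therefore recognizes the bounded words. ∎

### 4.3. The synthesis algorithm

Let $(\Lambda_0,\mathcal Z_0)$ be a scheme with a single letter $*$, for which $Z_0(\kappa,S)$ is the singleton of the initial configuration. Apply Lemma 4.2 repeatedly to obtain schemes $(\Lambda_j,\mathcal Z_j)$ for $j\le T$. Define
$$\mathrm{Win}_j=\{\kappa\in\Lambda_j^+ : (S,Z_j(\kappa,S))\text{ is winning at time }j\}.$$
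By symmetry, this does not depend on the choice of $S$ with $|S|=|\kappa|$, and one machine serves for all such $S$. By Lemma 2.2, a controller exists exactly when $*\in\mathrm{Win}_0$.

**Proposition 4.4.** *Each $\mathrm{Win}_j$ is a computable regular language, and a winning machine can be computed for each of its words.*

*Proof.* We use downward induction on $j$. A word belongs to $\mathrm{Win}_T$ when the set it describes contains no final configuration. This is the complement of a projection of a regular language.

Let $j<T$, and let $R$ be the set of marked transcripts whose summary is in $\mathrm{Win}_{j+1}$. By Lemma 4.2 and induction, $R$ is a computable regular language. We show that $\mathrm{Win}_j$ is the set of bounded words for $R$. Lemma 4.3 then gives regularity.

*Winning words are bounded.* Let a machine of capacity $k$ win from $(S,Z_j(\kappa,S))$. Every sequence of moves of Environment is realized by a slice of events. Two realizations differ by an element of $\mathbb G_S$, so the machine replies in the same way to both.

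During unit $j$ its timeouts occur only at phases of $S$, because a phase acquired in this unit does not recur before the next. If it has dropped a phase of $S$ before reaching it, take its reply there to be $\varepsilon$. The machine thus defines a strategy of Controller.

Let $u$ be the resulting slice of the play, and let $(p',S')$ be the memory at time $j+1$. The set $S'$ gives a marking with at most $k$ marks. From this memory the machine wins against every configuration in $\mathrm{Post}_u(Z_j(\kappa,S))$.

The machine commutes with symmetries, and $\mathbb G_{S'}$ fixes its memory. So it also wins against $\mathbb G_{S'}\cdot\mathrm{Post}_u(Z_j(\kappa,S))$. By Lemma 4.2, the summary is in $\mathrm{Win}_{j+1}$. Hence $\kappa$ is bounded, with bound $k$.

*Bounded words are winning.* Take the strategy and the number $n$ from Lemma 4.3. During unit $j$, a phase machine keeps:

- the set $S$ and the phase of the current instant;
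- the memory of the strategy;
- for each candidate marking, its at most $n$ phases, the letters of its completed pieces, and the state of the automaton reading its current piece.

This is a bounded number of phases and a finite amount of other data. The machine recognizes the moves of Environment from its timeouts and from the positions of events, and replies as the strategy prescribes.

At time $j+1$ the transcript is finished, and some designated candidate belongs to $R$. The machine keeps only that candidate's phases $S'$ and summary $\kappa'$. We have $\kappa'\in\mathrm{Win}_{j+1}$ and $|\kappa'|\le n$.

There are finitely many such $\kappa'$, and induction supplies a winning machine for each. If $j+1<T$, control passes to the appropriate one, starting with its timeout at $j+1$. The resulting machine is finite. By Lemma 4.2, every configuration that $\mathcal B$ can reach at time $j+1$ is in $Z_{j+1}(\kappa',S')$. So the machine wins. ∎

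This proves decidability and effective synthesis in Theorem B.

### Complexity

Each use of Lemma 4.2 or Lemma 4.3 costs a bounded number of exponentials. The algorithm therefore runs in time bounded by a tower of exponentials of height $O(T)$, with $|\mathcal B|$ at the top. This places the problem in TOWER [26].

For hardness, we reduce satisfiability of first-order sentences over non-empty finite words, which is TOWER-hard under elementary reductions [28, 26]. Let
$$\varphi=Q_1x_1\cdots Q_rx_r\ \psi$$
be a sentence over an alphabet $\Delta$, with $\psi$ quantifier-free. Take one event, the commands $\Delta\cup\{\mathit{stop},c\}$, and $T=r+2$. The controller has three obligations.

1. In unit $0$, it answers events by letters of $\Delta$ until it answers one by $\mathit{stop}$, and issues no other command. Let $\omega$ be the word of these letters and $P$ the set of their phases.
2. In unit $1$, it issues $c$ at every phase of $P$.
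3. If it has said $\mathit{stop}$, then $\omega$ is non-empty. Moreover, for each existential variable $x_i$, it issues exactly one command in unit $i+1$, at a phase of $P$.

A play is undesired if the events of unit $0$ have distinct dates and one of the following holds:

- an obligation is violated;
- the controller has said $\mathit{stop}$, the unit $i+1$ of each universal variable $x_i$ contains exactly one event, at a phase of $P$, and the positions of $\omega$ selected in units $2,\dots,r+1$ falsify $\psi$.

A TA of exponential size recognizes these plays. Missing letters are detected as in Section 3. To falsify $\psi$, it guesses a position for each variable during unit $0$ and resets a clock there. It stores the order and letters of these positions, and checks the selection of $x_i$ when its clock equals $i+1$.

Suppose $\omega\models\varphi$. A controller writes $\omega$ on the first events, remembers their phases, and says $\mathit{stop}$ at the next event if there is one. It meets obligation 2, and then follows a winning strategy in the evaluation game of $\varphi$ on $\omega$.

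Conversely, suppose a controller with $k$ clocks avoids the undesired plays. Give it $k+1$ events at distinct dates in unit $0$, and none in unit $1$. It has at most $k$ timeouts in unit $1$, so $|P|\le k$ and it has said $\mathit{stop}$. Its later behavior wins the evaluation game, so $\omega\models\varphi$. This completes the proof of Theorem B. ∎

The reduction also shows that a winning controller needs at least as many clocks as the length of a shortest model of $\varphi$. The number of clocks required for control thus has no elementary bound.

## 5. Synthesis from desired behaviors

We now ask for a controller all of whose plays belong to $L_T(\mathcal G)$, for a given TA $\mathcal G$. Lemma 4.2 relied on the fact that an undesired play has a witness: a single run, carrying boundedly many phases. That is no longer true here, and what a finite controller can know about a gap turns out to involve finite groups.

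We use Slobodskoi's theorem [27] (see also [9]): *no algorithm decides, given a finite presentation of a group $\Pi$ and a word $\omega$, whether $\omega$ is non-trivial in some finite quotient of $\Pi$.*

### 5.1. The specification

Let $\Delta$ consist of the generators and their inverses. Assume that $\omega$ and all relators are non-empty, and that the relators include $aa^{-1}$ for each $a\in\Delta$. Two words are then equal in $\Pi$ exactly when insertions and deletions of relators transform one into the other.

The *rules* are the pairs $(a,a)$ for $a\in\Delta$, and $(r,\varepsilon)$ and $(\varepsilon,r)$ for each relator $r$. The *defect* is the pair $(\varepsilon,\omega)$.

A *certificate* for $(u,v)$ is a sequence of rules and at most one defect, whose first components concatenate to $u$ and whose second components concatenate to $v$. It is *defective* if it contains the defect, and *clean* otherwise.

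The environment presents $u$ in unit $0$ and $v$ in unit $1$. It reveals the certificate only in unit $2$. Formally, a word of events is *well formed* if:

- its dates are strictly increasing and are not integers;
- unit $2$ spells a certificate, where a pair $\rho=(x,y)$ is written as the block $(\rho,1)\cdots(\rho,|xy|)$;
- the events before time $2$ are exactly the following: for each $(\rho,i)$ at date $2+f$, the $i$-th letter of $xy$, at date $f$ if $i\le|x|$ and at date $1+f$ otherwise.

A play is desired if its events are not well formed, or if it has exactly one command, at time $2$, correctly announcing *clean* or *defective*.

A TA $\mathcal G$ accepts these plays. The format of unit $2$ and the correctness of the announcement are checked with its locations and a global clock. Equal dates and unmatched letters are guessed and verified as in Section 3.

### 5.2. Correctness of the reduction

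Theorem C follows from the next proposition.

**Proposition 5.1.** *Some controller has all its plays in $L_3(\mathcal G)$ if and only if $\omega$ is non-trivial in some finite quotient of $\Pi$.*

*Proof.* Suppose $\omega$ is non-trivial in a finite quotient. The controller computes the images of $u$ and $v$ in that quotient. They are equal for a clean certificate and different for a defective one. It announces the result at time $2$.

Conversely, suppose that $\omega$ is trivial in every finite quotient, and let $\mathcal C$ be any controller, with $k$ clocks. We construct two well-formed words of opposite types that it cannot distinguish.

**A monoid for the controller.** Call an open interval $J\subseteq(0,1)$ *quiet* if it contains the phase of no clock at time $1$. No timeout occurs during $1+J$. At events with distinct dates in that interval, no clock has an integer value.

The edges taken there depend only on the location and the integer parts of the clocks, which change only through resets. The letters of $\Delta$ therefore act on the finite set of triples consisting of a location, these integer parts, and the set of clocks reset during $1+J$. Let $h:\Delta^*\to\mathsf M$ be the morphism onto the resulting transformation monoid. It depends only on $\mathcal C$.

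Suppose two inputs agree before time $2$ except in $1+J$, where they spell words with the same image under $h$. After that interval the locations agree. Each clock either has the same value in both runs, or stays in $(0,1)$ in both up to and including time $2$. Hence the controller gives the same reply at time $2$.

**Two indistinguishable certificates.** Choose $x_0$ with $h(x_0)$ in the minimal ideal of $\mathsf M$. Let $z$ be a positive power of $x_0x_0^{-1}$ such that $e=h(z)$ is idempotent. Then $z$ is trivial in $\Pi$, and $H=e\mathsf Me$ is a finite group with identity $e$.

The pairs $(h(x),h(y))$ for which $(x,y)$ has a clean certificate form a submonoid of $\mathsf M\times\mathsf M$ containing the diagonal. Its intersection with $H\times H$ is a subgroup containing the diagonal of $H$. It is therefore the congruence modulo some normal subgroup $N$ of $H$.

Define
$$\phi(x)=h(zxz)N\in H/N .$$
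Inserting or deleting a relator does not change $\phi(x)$, so $\phi$ is well defined on $\Pi$. Moreover,
$$\phi(x)\phi(y)=\phi(xzzy)=\phi(xy).$$
Thus $\phi$ is a homomorphism to a finite group, and $\phi(\omega)=1$ by assumption. By the definition of $N$, there is a pair $(x,y)$ with a clean certificate such that $h(x)=e$ and $h(y)=h(z\omega z)$.

Put
$$u_*=x\,zz,\qquad v_1=y\,zz,\qquad v_2=x\,z\omega z .$$
The pair $(u_*,v_1)$ has a clean certificate and $(u_*,v_2)$ has a defective one. Also $h(v_1)=h(z\omega z)=h(v_2)$.

**Hiding the difference.** In unit $0$, present $k+1$ copies of $u_*$ in pairwise disjoint open intervals. One of these intervals, say $J$, is quiet.

For every other copy, use the rules $(a,a)$, with the same dates in both inputs. For the copy in $J$, use the certificate of $(u_*,v_1)$ in the first input and that of $(u_*,v_2)$ in the second. The letters of $v_1$ and $v_2$ can be given phases in $J$ in the order these certificates require. Complete both inputs in unit $2$.

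Both words are well formed. One is clean and the other defective, yet $\mathcal C$ gives the same reply to both at time $2$. One of the two plays is not desired. ∎

The winning controller in this proof has one clock. Theorem C therefore holds both with and without a prescribed number of clocks.

## 6. Discussion and related work

### Bounding resources or bounding time

The determinization procedures of [4, 5, 20] fix the clocks and constants of the result. They are exact on known determinizable classes, such as those of [2], but do not decide whether an exact result exists. Lorber et al. [22] determinize up to a bounded number of steps.

Clemente, Lasota and Piórkowski [13] decide determinizability over unbounded time when the input has one clock and no internal action, and the number of clocks of the result is fixed. They show that dropping any of these restrictions gives undecidability. Theorem A drops all three in exchange for a horizon.

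For control, the decidability results of [8, 16, 25] fix resources of the controller. The methods of [11, 15] fix a finite set of observations. In [12] the maximal constant is left free but the number of clocks is fixed, and freeing it gives undecidability. These works use somewhat different game formats, over unbounded time.

The closest time-bounded result is that of Jenkins, Ouaknine, Rabinovich and Worrell [19], who decide Church's problem for monadic metric specifications. Their strategies need not be timed automata and may consult unboundedly many past dates. Theorems B and C concern the further requirement that the strategy be a finite timed automaton, as an off-line test case is.

### Origin of the techniques

Folding comes from [24]. The use of timed symmetries, least supports and residuals follows [7, 13]. The pattern of Lemma 3.5 is modeled on the criterion for unbounded ambiguity in [30].

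The auxiliary game of Lemma 4.3 adapts the limitedness game of [6], which builds on [14]. What is added here is the encoding of knowledge by words indexed by remembered phases, and the proof that boundedness is a regular property of these words. Together they allow the argument to be iterated without fixing resources.

Encoding a group presentation by pairs of words goes back to Mihailova [23].

### Granularity

Our controllers use the same time unit as the specification. Any prescribed finer granularity is handled by rescaling. The proof of Theorem B does not cover a granularity that is itself to be synthesized, because timeouts could then create new phases. That problem is left open.

## 7. Conclusion

Within a time budget, one can decide whether a non-deterministic timed specification has an exact deterministic counterpart, and whether a timed automaton can enforce a test purpose on it. Neither decision needs a guess about the number of clocks, and a negative answer rules out every choice of clocks, integer constants and locations. Control against undesired behaviors is decidable, whereas control towards desired ones is not, even within three time units.

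The complexities are high, and the lower bounds show that this is unavoidable in general. A natural next step is to identify classes of specifications for which the regular languages of winning words stay small.
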